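# Discrete linear Weingarten surfaces and Lie deformability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular discrete principal net in a Riemannian or Lorentzian space form is linear Weingarten if and only if it has a non-trivial deformation that keeps every vertex star, together with its normal line, Lie congruent. All such deformations are Lawson transforms. Tubular nets are included, and they lift to $\Omega$-nets whenever no principal curvature is a root of their Weingarten relation. The proof rests on a classification of the Lie deformations of a discrete Legendre map by a linear difference equation.

**MSC 2020.** 53A70, 53A40, 53A10, 37K25

**Keywords.** linear Weingarten net; $\Omega$-net; Lie sphere geometry; Demoulin equation; Calapso transformation; Lawson correspondence.

## 1. Introduction

The surfaces that can be deformed to second order in Lie sphere geometry are Demoulin's $\Omega$-surfaces [8] and their degenerate relatives, the $\Omega_0$-surfaces, see [1, §85], [10] and [11]. Linear Weingarten surfaces in space forms are among them. The non-tubular ones are the $\Omega$-surfaces whose isothermic sphere congruences lie in linear sphere complexes, while the tubular ones are $\Omega_0$-surfaces, see [5, Thms 6.11 and 6.12].

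Burstall, Hertrich-Jeromin and Rossman discretized the non-tubular statement. In [6, Thm 2.8] they characterize non-tubular linear Weingarten nets by a pair of enveloped sphere congruences that have Königs dual lifts and lie in linear sphere complexes. They deduce that these nets have a Lawson transformation. With Cho and Pember they later described $\Omega$-nets by closed $1$-forms [4]; for further developments see [12] and [7]. As far as I know, deformability occurs in this theory only as a consequence: in [4], "applicable" is defined by the existence of the $1$-form. Tubular nets are left out of the characterization.

Our main result, Thm 4.3, removes the non-tubular hypothesis and supplies the converse. *A regular principal net is linear Weingarten if and only if it has one non-trivial Lie deformation that respects normal lines, and every such deformation is a Lawson transform.* No sphere congruences, duality or spectral parameter are assumed. We work with nets on $\mathbb Z^2$ without umbilical faces. "Regular" means that adjacent faces have different circumcircles and that no edge runs along a normal line.

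The proof requires a discrete version of the classical deformation theory. In Thm 3.5 we classify all Lie deformations of a regular Legendre map by the solutions of a linear "Demoulin equation". It follows that the $\Omega$-nets are exactly the properly deformable nets, see Thm 3.8. For nowhere channel nets the deformations depend on at most three parameters, as in the smooth case [10], and this bound is attained, see Cor 3.6 and Example 3.7.

In the tubular case the discrete and smooth theories differ. A tubular net need not have any constant principal curvature, and Thm 2.4 extends the description by Königs dual pairs to such nets.

The definition of a deformation through vertex stars is modelled on Hertrich-Jeromin's Möbius deformations [9, Sect 3.1]. Closed $1$-forms, their gauge freedom and their relation to isothermic sphere congruences come from [4]. The parallel sections of Sect 4 extend those of [6, Sect 4] and, in the smooth case, [5]. The facts needed about these objects are proved below.

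## 2. Discrete linear Weingarten surfaces, tubular or not

We use the setting of [6]. A *Legendre map* assigns to each $i\in\mathbb Z^2$ a null $2$-plane $f_i\subset\mathbb R^{4,2}$ so that, on every edge, the *curvature sphere* $\kappa_{ij}=f_i\cap f_j$ is $1$-dimensional. We write $U_{ij}=f_i+f_j$ and $d\sigma_{ij}=\sigma_j-\sigma_i$. Umbilical faces are excluded throughout: *consecutive edges of a face have different curvature spheres.*

Number the vertices of a face $F$ by $n\in\mathbb Z/4$, and let $e_n$ span the curvature sphere of the $n$-th edge $(n,n+1)$. As $\mathbb R^{4,2}$ contains no null $3$-space, $(e_{n-1},e_{n+1})\ne0$. After scaling,
$$f_n=\langle e_{n-1},e_n\rangle,\qquad (e_n,e_n)=(e_n,e_{n+1})=0,\qquad (e_n,e_{n+2})=1.\tag{2.1}$$
Hence the span $V_F$ of the four planes has signature $(2,2)$ and is spanned by any three of them. The plane $V_F^\perp$ is Euclidean, and $U_{ij}^\perp=\kappa_{ij}\oplus V_F^\perp$ for each edge of $F$.

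A space form is given by non-zero orthogonal vectors $\mathfrak p,\mathfrak q$ with $(\mathfrak p,\mathfrak p)\neq0$. Put $P=\langle\mathfrak q,\mathfrak p\rangle$. If every $f_i$ is paired non-degenerately with $P$, then $f$ has a *space form projection* $(\mathfrak f,\mathfrak t)$. This is the pair of sections of $f$ with
$$(\mathfrak f,\mathfrak q)=(\mathfrak t,\mathfrak p)=-1,\qquad(\mathfrak f,\mathfrak p)=(\mathfrak t,\mathfrak q)=0.$$
We call it a *principal net*, with *Legendre lift* $f$, if adjacent points $\mathfrak f_i,\mathfrak f_j$ differ. Then $(\mathfrak f_i,\mathfrak f_j)\neq0$, and $\kappa_{ij}$ is spanned by
$$\mathfrak t_i+k_{ij}\mathfrak f_i=\mathfrak t_j+k_{ij}\mathfrak f_j,\tag{2.2}$$
where $k_{ij}$ is the *principal curvature* of the edge. The *normal line* at $i$ is the geodesic cut out of the space form by $N_i=f_i\oplus P$.

**2.1 Def.** *A Legendre map is* regular *if $V_F\ne V_{F'}$ for adjacent faces $F,F'$. A principal net is* regular *if its Legendre lift is regular and $U_{ij}\cap P=0$ on all edges.*

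By (2.2) the four points of a face span $V_F\cap\mathfrak p^\perp$. So the first condition says that adjacent faces have different circumcircles. The second says that $\mathfrak f_j\notin N_i$.

The mixed area of edge-parallel maps $\sigma,\nu$ on a face is
$$A(\sigma,\nu)=\tfrac14\sum_n(\sigma_n\wedge\nu_{n+1}+\nu_n\wedge\sigma_{n+1}).$$

**2.2 Def.** *A principal net is* linear Weingarten *if, for some real $(\alpha,\beta,\gamma)\neq0$,*
$$\alpha A(\mathfrak t,\mathfrak t)-2\beta A(\mathfrak f,\mathfrak t)+\gamma A(\mathfrak f,\mathfrak f)\equiv0.\tag{2.3}$$
*Put $Q(k)=\alpha k^2+2\beta k+\gamma$. The relation is* tubular *if $\alpha\gamma=\beta^2$, and* proper *if $Q(k_{ij})\neq0$ on all edges.*

Where $A(\mathfrak f,\mathfrak f)\ne0$, this is the relation $\alpha K+2\beta H+\gamma=0$ of [6, Def 2.4]. The vanishing of a mixed area can be read off from edge ratios, cf [2]:

**2.3 Lemma.** *Let $\sigma,\nu$ be real or complex sections spanning $f$, with $d\sigma$ nowhere zero and $d\nu=z\,d\sigma$. On every face,*
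$$A(\sigma,\nu)=0\iff z_1z_3=z_2z_4,\qquad A(\sigma,\sigma)=0\iff z_1+z_3=z_2+z_4.$$

To see this, put $\lambda_n=z_{n-1}-z_n$. These numbers are non-zero, because $\nu-z_n\sigma$ spans the $n$-th curvature sphere. Summing $d\nu$ around the face gives $\sum\lambda_n\sigma_n=0$. Together with $\nu_1$ the $\sigma_n$ span $V_F$, so any three of them are independent. The four bivectors $\sigma_n\wedge\sigma_{n+1}$ therefore satisfy only one linear relation,
$$(\lambda_1\sigma_1+\lambda_3\sigma_3)\wedge(\lambda_2\sigma_2+\lambda_4\sigma_4)=0.$$
Hence $\sum c_n\sigma_n\wedge\sigma_{n+1}=0$ if and only if $c_n\lambda_{n+2}+c_{n+1}\lambda_n=0$ for all $n$. Taking $c_n=1$ gives the second claim. Taking $c_n=z_n$ gives the first, since
$$4A(\sigma,\nu)=\sum(\sigma_n+\sigma_{n+1})\wedge(\nu_{n+1}-\nu_n)=2\sum z_n\,\sigma_n\wedge\sigma_{n+1}.$$

Colour $\mathbb Z^2$ as a chessboard. The second condition of the lemma says that the $1$-form $\pm z_{ij}$, signed by the colour of $i$, is closed. It therefore holds on all faces exactly when $z_{ij}=r_i+r_j$ for some function $r$. Adding a suitable constant on black vertices and subtracting it on white ones makes $r$ nowhere zero. In the same way, a nowhere vanishing $z$ satisfies the first condition exactly when $z_{ij}=r_ir_j$.

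Following [6, Def 3.1 and Cor 3.4], we call $f$ an *$\Omega$-net* if it is spanned by real or complex conjugate *Königs dual* sections $\sigma^\pm$. This means that their edges are parallel and non-zero and that $A(\sigma^+,\sigma^-)\equiv0$. (We do not impose the additional regularity assumption of [6] that diagonals be non-null.) By Lemma 2.3, duality amounts to
$$d\sigma^-_{ij}=r_ir_j\,d\sigma^+_{ij}\quad\text{with $r$ nowhere zero.}\tag{2.4}$$

Now suppose that (2.3) is a proper relation. Up to sign, $Q(k)=(c^+-b^+k)(c^--b^-k)$ with real or complex conjugate factors. The sections $b^\pm\mathfrak t+c^\pm\mathfrak f$ have vanishing mixed area, and their edges $(c^\pm-b^\pm k)\,d\mathfrak f$ are non-zero.

If the relation is non-tubular, these sections are a Königs dual pair spanning $f$. Each has constant inner products with $P$, so each is orthogonal to a fixed non-zero vector of $P$ or $P\otimes\mathbb C$. This is the argument of [6].

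If the relation is tubular, the factors can be taken equal, and we obtain a single real section $\mu$ with $A(\mu,\mu)\equiv0$. Let $\nu$ be a constant combination of $\mathfrak f,\mathfrak t$ independent of $\mu$. By Lemma 2.3, $d\nu_{ij}=(r_i+r_j)\,d\mu_{ij}$ with $r$ nowhere zero. Then
$$\sigma^+=\frac{\mu}{r},\quad\sigma^-=\nu-r\mu\qquad\text{satisfy}\qquad d\sigma^-_{ij}=r_i\mu_j-r_j\mu_i=r_ir_j\,d\sigma^+_{ij}.\tag{2.5}$$
This establishes one direction of the following extension of [6, Thm 2.8].

**2.4 Thm.** *A principal net satisfies a proper linear Weingarten relation if and only if its Legendre lift is an $\Omega$-net, spanned by a pair (2.4) such that, for some basis $\mathfrak k^\pm$ of $P$, either*

*(i) $(\sigma^+,\mathfrak k^+)=0$ and $(\sigma^-,\mathfrak k^-)=0$, where the pairs may be complex conjugate; or*

*(ii) $(\sigma^+,\mathfrak k^+)=0$ and $(r\sigma^+,\mathfrak k^-)=1$, with all data real.*

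*Case (i) corresponds to non-tubular relations and case (ii) to tubular ones.*

For the converse in case (i), the edges of both sections are orthogonal to $P$. Thus $\sigma^\pm$ are constant combinations of $\mathfrak f$ and $\mathfrak t$, and $A(\sigma^+,\sigma^-)\equiv0$ is a proper non-tubular relation. In case (ii), $\mu=r\sigma^+$ is a constant combination of $\mathfrak f$ and $\mathfrak t$. It never spans a curvature sphere, so its edges are non-zero. Reading (2.5) backwards and using Lemma 2.3 gives $A(\mu,\mu)\equiv0$.

**2.5 Example.** Prescribe $n:\mathbb Z^2\to S^2$ on the two axes, with horizontal chords of one length and vertical chords of another, both in $(0,2)$. Complete each face $(ijkl)$ by taking $n_k$ to be the mirror image of $n_i$ in the plane bisecting $n_j$ and $n_l$. This propagates the two lengths and makes diagonals parallel, so $A(n,n)\equiv0$. These are T-nets in $S^2$, familiar from discrete pseudospherical surfaces [3].

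An edge-parallel net $x$ in $\mathbb R^3$ is determined, up to translation, by arbitrary edge ratios on the axes. For almost all data, $x$ with Gauss map $n$ is a regular principal net with non-zero face areas and no umbilical faces. Indeed, each of these countably many requirements is the non-vanishing of an analytic function of finitely many parameters. Each can be met by placing the axes through a vertex concerned.

These nets have $K\equiv0$, although none of their principal curvatures vanishes. So they are tubular, and by Thm 2.4 they lift to $\Omega$-nets.

## 3. Discrete $\Omega$-surfaces as the deformable nets of Lie geometry

We let the vertex star play the role of the $2$-jet in the smooth theory.

**3.1 Def.** *A Legendre map $\tilde f$ is a* Lie deformation *of $f$ if, for each vertex $i$, there is $T_i\in SO(4,2)$ with $T_if_j=\tilde f_j$ for $j=i$ and for the four neighbours $j$ of $i$. It is* trivial *if $\tilde f$ and $f$ are congruent, that is, related by a single element of $SO(4,2)$.*

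We shall turn the search for deformations into a linear problem. Identify $\Lambda^2\mathbb R^{4,2}$ with $\mathfrak{so}(4,2)$ by $(x\wedge y)w=(x,w)y-(y,w)x$. Call a $1$-form $\eta_{ij}=-\eta_{ji}$ *adapted* if $\eta_{ij}\in\Lambda^2U_{ij}$, cf [4]. On the $n$-th edge of a face, write
$$\eta_n=a_n\,e_{n-1}\wedge e_{n+1}+u_n\,e_{n-1}\wedge e_n+v_n\,e_n\wedge e_{n+1}.$$
Then
$$\eta_ne_{n-1}=-a_ne_{n-1}-v_ne_n,\qquad\eta_ne_n=0,\qquad\eta_ne_{n+1}=a_ne_{n+1}+u_ne_n.\tag{3.1}$$
So $\eta_{ij}$ preserves $f_i$ and $f_j$ and is determined by its action on them. Its eigenvalue $a_{ij}=a_{ji}$ on $f_j/\kappa_{ij}$ will be called its *label*. For $x\in f_i$ and $y\in f_j$, the label of $x\wedge y$ is $(x,y)$. The form is closed on the face exactly when
$$a_n=a_{n+2}\quad\text{and}\quad u_n+v_{n-1}=0\quad\text{for all }n.\tag{3.2}$$
In particular, the label of a closed form is an *edge-labelling*: it agrees on opposite edges of each face. If $\tau_i\in\Lambda^2f_i$ for all $i$, then $d\tau$ is closed and adapted, with label $0$.

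Call a connection $\Gamma_{ij}=\Gamma_{ji}^{-1}\in SO(4,2)$ *adapted* if $\Gamma_{ij}$ preserves $f_i$ and $f_j$ and is the identity on $U_{ij}^\perp$. In that case $\Gamma_{ij}-1$ takes values in $U_{ij}$.

**3.2 Lemma.** *The requirement that $\Gamma_{ij}=1+\eta_{ij}$ on $f_i$, for all oriented edges, is a bijection between adapted connections and adapted forms whose label omits the value $1$. The connection is flat if and only if the form is closed.*

On a face the requirement reads
$$\Gamma_n^{-1}e_{n-1}=\frac{e_{n-1}+v_ne_n}{1-a_n},\qquad\Gamma_ne_n=e_n,\qquad\Gamma_ne_{n+1}=\frac{e_{n+1}+u_ne_n}{1-a_n}.\tag{3.3}$$
These formulas describe all isometries of $U=f_n+f_{n+1}$ that fix $e_n$ and preserve both planes. Since $V_F\cap U^\perp=\langle e_n\rangle$, we have:

$(*)$ *A linear functional on $U$ that does not vanish on $e_n$ is represented by exactly one null vector of $V_F$.*

Applied to the image of $e_{n+2}$, this shows that each of these isometries extends uniquely to $V_F$. The extension has determinant $1$, and we extend it by the identity on $V_F^\perp$. This gives the bijection.

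To compare flatness with closedness, define linear automorphisms $\Phi_n$ of $V_F$ by
$$\Phi_n:\ (e_{n-2},e_{n-1},e_n,e_{n+1})\mapsto(\Gamma_{n-1}^{-1}e_{n-2},\ e_{n-1},\ e_n,\ \Gamma_ne_{n+1}).$$
By (3.3), the only inner products $(\Phi_ne_m,\Phi_ne_{m'})$ that can be non-zero are
$$\frac1{1-a_n},\qquad\frac1{1-a_{n-1}},\qquad\frac{u_n+v_{n-1}}{(1-a_n)(1-a_{n-1})},$$
for $\{m,m'\}=\{n-1,n+1\}$, $\{n,n+2\}$ and $\{n+1,n+2\}$, respectively. So (3.2) holds exactly when these Gram matrices are independent of $n$.

If $\Gamma$ is flat, write $\Gamma_n=T_n^{-1}T_{n+1}$. Then $T_n\Phi_ne_m=T_me_m$ for all $m,n$, and the Gram matrices agree.

Conversely, suppose that they agree. The maps $\Gamma_n\Phi_{n+1}$ and $\Phi_n$ coincide on $e_{n-1},e_n,e_{n+1}$ by definition, hence on $e_{n+2}$ by $(*)$. Therefore $\Gamma_1\Gamma_2\Gamma_3\Gamma_4\Phi_1=\Phi_1$. The holonomy is thus trivial on $V_F$, as well as on $V_F^\perp$, which proves the lemma.

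Regularity forces every deformation to arise from such a connection. The reason is the following fact.

**3.3 Lemma.** *Let $F,F'$ be the faces containing an edge $(ij)$ of a regular Legendre map. If $S\in SO(4,2)$ preserves $f_i$, $f_j$, $V_F$ and $V_{F'}$, then $S=\pm1$ on $U_{ij}^\perp$.*

Indeed, with $\kappa=\kappa_{ij}$, the map $S$ acts by reciprocal factors on $\kappa$ and $\mathbb R^{4,2}/\kappa^\perp$, and likewise on $f_i/\kappa$ and $f_j/\kappa$. Since $\det S=1$, it acts as a rotation on the Euclidean plane $U_{ij}^\perp/\kappa$. Now $V_F^\perp$ and $V_{F'}^\perp$ are distinct invariant complements of $\kappa$ in the $3$-space $U_{ij}^\perp$. Their intersection gives a real eigenline of the rotation, which is therefore $\pm1$. Hence $S$ acts by this sign on both complements, and they span $U_{ij}^\perp$.

Next we determine the labels of closed forms. For an edge $(ij)$ of a face $F=(ijkl)$, put
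$$\xi^F_{ij}=\frac{x\wedge y}{(x,y)},\qquad\text{where }\kappa_{il}=\langle x\rangle,\ \kappa_{jk}=\langle y\rangle.$$
Let $F$ lie to the left of $(ij)$ and $F'=(ijk'l')$ to its right. The difference of the two bivectors has label $0$, so it splits as
$$\xi^F_{ij}-\xi^{F'}_{ij}=\theta_{ij}+\theta_{ji},\qquad\theta_{ij}\in\Lambda^2f_i,\quad\theta_{ji}\in\Lambda^2f_j.$$
The notation is consistent, since reversing the edge does not change the left side.

By (3.2), an adapted form whose label is an edge-labelling $a$ is closed on $F$ exactly when
$$\eta_{ij}=a_{ij}\,\xi^F_{ij}+\tau^F_j-\tau^F_i$$
on the edges of $F$, with one $\tau_i^F\in\Lambda^2f_i$ for each corner. The expressions from adjacent faces agree exactly when $\tau^F_i-\tau^{F'}_i=a_{ij}\theta_{ij}$ for all oriented edges. At each vertex this is a cyclic system of four equations. It is solvable precisely when the right sides add up to zero, and the solution is unique up to a common summand. We arrive at:

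**3.4 Lemma & Def.** *An edge-labelling $a$ is the label of a closed adapted form if and only if it solves the* discrete Demoulin equation
$$\sum_{j\sim i}a_{ij}\,\theta_{ij}=0\quad\text{at every vertex }i.\tag{3.4}$$
*The form is then unique up to adding $d\tau$, where $\tau_i\in\Lambda^2f_i$.*

This is one scalar equation per vertex. For a principal net, let $e$ be the vector (2.2) and compute $\xi^F_{ij}$ from $x=\mathfrak f_i+e/(k_{il}-k_{ij})$ and $y=\mathfrak f_j+e/(k_{jk}-k_{ij})$. Then (3.4) becomes
$$\sum_{j\sim i}\frac{a_{ij}}{(\mathfrak f_i,\mathfrak f_j)}\Big(\frac1{k_{jk}-k_{ij}}-\frac1{k_{jk'}-k_{ij}}\Big)=0.$$

**3.5 Thm & Def.** *Let $f$ be a regular Legendre map. For any Lie deformation of $f$, the signs of the $T_i$ can be chosen so that $\Gamma_{ij}=T_i^{-1}T_j$ is adapted. Passing to the label gives a bijection between congruence classes of Lie deformations of $f$ and edge-labellings that solve (3.4) and omit the value $1$. The trivial deformation has label $0$. A deformation is called* proper *if its label vanishes nowhere.*

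To prove this, start with a deformation $\tilde f$. It has no umbilical faces, because its stars are congruent to those of $f$. Any three planes of a face span $V_F$, so $T_iV_F=\tilde V_F$ at each vertex of $F$. Lemma 3.3 now shows that $\Gamma_{ij}$ acts on $U_{ij}^\perp$ by a sign $\varepsilon_{ij}$. Flatness, tested on $V_F^\perp$, shows that these signs multiply to $1$ around each face. Thus $\varepsilon_{ij}=\varepsilon_i\varepsilon_j$, and replacing $T_i$ by $\varepsilon_iT_i$ makes $\Gamma$ adapted. Its form $\eta$ is closed by Lemma 3.2.

If $T'_i$ is another choice, then $S=T_i^{-1}T_i'$ preserves each plane of the star at $i$. By Lemma 3.3 it acts by a sign on each of the four spaces $U_{ij}^\perp$. Consecutive ones share a plane $V_F^\perp$, and together they span $f_i^\perp$. Hence $\pm S$ is the identity on $f_i^\perp$, which means that $\pm S=1+\tau_i$ with $\tau_i\in\Lambda^2f_i$. Conversely, any such map preserves the star, as $\tau_if_j\subset\kappa_{ij}$.

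On $f_i$ we have $(1-\tau_i)\Gamma_{ij}(1+\tau_j)=1+\eta_{ij}+\tau_j-\tau_i$. Therefore
$$T\mapsto T(1+\tau)\quad\text{induces}\quad\eta\mapsto\eta+d\tau.\tag{3.5}$$
So the label depends only on the congruence class of $\tilde f$. If two deformations have the same label, then Lemma 3.4 and (3.5) let us give them the same connection, and they are congruent.

Finally, a solution of (3.4) omitting $1$ yields a flat adapted connection, by Lemmas 3.4 and 3.2. Write $\Gamma_{ij}=T_i^{-1}T_j$ and put $\tilde f_i=T_if_i$. Then $T_if_j=T_j\Gamma_{ji}f_j=\tilde f_j$, so $\tilde f$ is a Lie deformation with the given label. This completes the proof of Thm 3.5.

Call $f$ *nowhere channel* if the four curvature spheres at each vertex are distinct. On $f_j$, the bivector $\xi^F_{ij}$ acts as the projection onto $\kappa_{jk}$ along $\kappa_{ij}$, while $\theta_{ji}$ acts as zero. Hence all $\theta_{ij}$ of a nowhere channel net are non-zero.

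Suppose that a solution of (3.4) for such a net vanishes on three edges at the origin. Then it vanishes on the fourth. Since it is an edge-labelling, it vanishes on three edges at each neighbour, and so everywhere by induction. Consequently:

**3.6 Cor.** *For a nowhere channel Legendre map, the solutions of (3.4) form a vector space of dimension at most $3$. If the map is regular, its Lie deformations depend on at most three parameters.*

**3.7 Example.** The bound is attained. View $\mathbb R^{4,2}$ as $\mathbb C^3$ with the form $|z_1|^2+|z_2|^2-|z_3|^2$. Take $0<c<1$ and distinct $\varphi_1,\varphi_2,\varphi_3\in(0,\pi)$ with $\cos\varphi_1+\cos\varphi_2=2\cos\varphi_3$. Put
$$g=\operatorname{diag}(e^{i\varphi_1},e^{i\varphi_2},e^{i\varphi_3}),\qquad h=(g+c)(1+cg)^{-1},\qquad w=(1,1,\sqrt2).$$
Then $g$ and $h$ are commuting isometries, and $f_{(m,n)}=g^mh^n\langle w,gw\rangle$ consists of null planes.

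The real span $L_d$ of $w,\dots,g^dw$ has dimension $d+1$ for $d\le5$. Moreover,
$$L_d+gL_d=L_{d+1},\qquad L_d+hL_d=(1+cg)^{-1}L_{d+1}.$$
Thus an edge, a face and two adjacent faces span spaces of dimension $3$, $4$ and $5$. The curvature spheres at the origin are spanned by $w$, $gw$, $(g+c)w$ and $(1+cg)w$. So $f$ is a regular, nowhere channel Legendre map.

By homogeneity, (3.4) has constant non-zero coefficients. With horizontal labels $A_m$ and vertical labels $B_n$ it reads
$$c_1A_m+c_2A_{m-1}=c_3B_n+c_4B_{n-1}.$$
The numbers $A_0$, $B_0$ and the common value of the two sides can be prescribed freely.

We now locate the $\Omega$-nets among the deformable nets.

**3.8 Thm.** *A Legendre map is an $\Omega$-net if and only if (3.4) has a nowhere vanishing solution. A regular Legendre map is an $\Omega$-net if and only if it has a proper Lie deformation. Every proper Lie deformation of it is a Calapso transform in the sense of [6, Def 3.9].*

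First let $\sigma^\pm$ be Königs dual, with $d\sigma^-=z\,d\sigma^+$. The real adapted form
$$\eta_{ij}=\tfrac12(\sigma^+_i\wedge\sigma^-_j+\sigma^-_i\wedge\sigma^+_j)=z_{ij}\,\sigma^+_i\wedge\sigma^+_j-\tfrac12d(\sigma^+\wedge\sigma^-)_{ij}\tag{3.6}$$
is closed, and its label $a_{ij}=z_{ij}(\sigma_i^+,\sigma_j^+)$ vanishes nowhere. The Calapso transform $f(t)$ is obtained by trivializing the connection that scales $\sigma_i^+$ by $1-ta_{ij}$, scales $\sigma_j^+$ by the reciprocal, and fixes their orthogonal complement. This is the connection of the form $tz_{ij}\,\sigma_i^+\wedge\sigma_j^+$. By (3.5) and (3.6), $f(t)$ is the deformation with label $ta$.

Conversely, let $\eta$ be closed with nowhere vanishing label $a$. That such forms come from $\Omega$-nets is shown in [4]; here is a proof in our notation. Call a congruence of lines $s_i\subset f_i$, with $s_i\ne\kappa_{ij}$ on all edges, *isothermic* if some nowhere vanishing closed form has its values in $s_i\wedge s_j$. We seek $s$ and $\tau$ so that $\eta+d\tau$ is such a form. This requires exactly that, for all oriented edges,
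$$(\eta_{ij}+\tau_j)\,s_i\subset s_i.\tag{3.7}$$

On a face, put $s_1=\langle e_4+xe_1\rangle$, $\tau_2=\rho\,e_1\wedge e_2$ and $s_3=\langle e_3+x'e_2\rangle$. By (3.1), the conditions (3.7) on the edges $(12)$ and $(32)$ are
$$a_1x=v_1+\rho,\qquad a_2x'=u_2-\rho.$$
So (3.7) defines a projective isomorphism $\mathbb P(f_i)\to\Lambda^2f_j\cup\{\infty\}$ with $\kappa_{ij}\mapsto\infty$. By (3.2), $s_3$ is the image of $s_1$ under the linear map
$$e_4\mapsto a_2e_3,\qquad e_1\mapsto-a_1e_2.$$
Passing through vertex $4$ instead exchanges $e_1$ with $e_4$, $e_2$ with $e_3$, and $a_1$ with $a_2$. This changes the map only by a sign.

Hence a choice of $s$ at one black vertex consistently determines $s$ on all black vertices and $\tau$ on all white ones. For all but countably many choices, $\tau$ stays finite. The same construction with the colours exchanged provides the remaining values. Using two sets of different initial values, we obtain isothermic congruences $s^\pm$ with label $a$ that span $f$.

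On a face, any isothermic congruence with label $a$ therefore has the form
$$s_1=\langle e_4+xe_1\rangle,\quad s_2=\langle e_2+ye_1\rangle,\quad s_3=\langle a_2e_3-a_1xe_2\rangle,\quad s_4=\langle a_2e_3-a_1ye_4\rangle$$
with $xy\neq0$. All four lines are annihilated by the functional with values $(1,-y,-a_1xy/a_2,-x)$ on $(e_1,\dots,e_4)$. So the identifications $f_i/s_i\cong\kappa_{ij}\cong f_j/s_j$ have no holonomy. There are thus functionals $\ell_i$ on $f_i$, with kernel $s_i$, such that $\ell_i=\ell_j$ on $\kappa_{ij}$. They are unique up to a common factor and satisfy
$$\frac{\ell(e_1)\,\ell(e_3)}{\ell(e_2)\,\ell(e_4)}=-\frac{a_1}{a_2}.\tag{3.8}$$

Let $\ell^\pm$ belong to $s^\pm$, and define lifts $\sigma^\pm\in s^\pm$ by $\ell^\mp(\sigma^\pm)=1$. A non-zero $e\in\kappa_{ij}$ equals $\ell^-(e)\sigma^++\ell^+(e)\sigma^-$ at both ends of the edge. Hence
$$d\sigma^-=z\,d\sigma^+,\qquad z=-\ell^-(e)/\ell^+(e).\tag{3.9}$$
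By (3.8) and Lemma 2.3, $\sigma^\pm$ are Königs dual. Also by (3.8), an isothermic congruence determines its label up to a constant factor. So the label of this pair is a constant multiple of $a$. Together with Thm 3.5 this proves Thm 3.8; note that $ta$ omits the value $1$ for all but countably many $t$.

The last step of the argument only needs the labels of $s^+$ and $s^-$ to be proportional. Applying it to $\ell^\pm=(\cdot,\mathfrak k^\pm)$ shows when the duality hypothesis of [6, Thm 2.8] can be dropped:

**3.9 Cor.** *Let the Legendre lift of a principal net be spanned by isothermic congruences $s^\pm\perp\mathfrak k^\pm$, where $\mathfrak k^\pm$ is a basis of $P$. Unless (3.4) has two independent solutions, the net satisfies a non-tubular linear Weingarten relation.*

## 4. Lawson deformation of linear Weingarten surfaces

Lie deformability does not involve the ambient space form. We bring the space form back through its normal lines.

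**4.1 Def.** *Let $(\mathfrak f,\mathfrak t)$ be a principal net with Legendre lift $f$. A space form projection of a Lie deformation $\tilde f$, into any space form, is a* Lawson deformation *of $(\mathfrak f,\mathfrak t)$ if the maps $T_i$ of Def 3.1 satisfy $T_iN_i=\tilde N_i$. It is* trivial *if $\tilde f$ is.*

For a regular net this does not depend on the choice of the $T_i$, since $1+\tau_i$ preserves $N_i$.

Encode any triple $(\alpha,\beta,\gamma)$ as the symmetric bilinear form $W$ on $P$ with
$$W(\mathfrak p,\mathfrak p)=\alpha,\qquad W(\mathfrak p,\mathfrak q)=-\beta,\qquad W(\mathfrak q,\mathfrak q)=\gamma.$$
Consider the adapted form
$$\eta^W_{ij}=\alpha\,\mathfrak t_i\wedge\mathfrak t_j-\beta\,(\mathfrak t_i\wedge\mathfrak f_j+\mathfrak f_i\wedge\mathfrak t_j)+\gamma\,\mathfrak f_i\wedge\mathfrak f_j.$$
Its sum around a face is twice the left side of (2.3). So $\eta^W$ is closed exactly when the net satisfies the relation $W$. Since the vector (2.2) is orthogonal to $f_i$ and $f_j$, the label of $\eta^W$ is
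$$a^W_{ij}=Q(k_{ij})\,(\mathfrak f_i,\mathfrak f_j).\tag{4.1}$$

Define linear maps $y^W_i:P\to f_i$ by $(y_i^W\mathfrak k,\mathfrak k')=W(\mathfrak k,\mathfrak k')$. Explicitly, $y^W\mathfrak p=\beta\mathfrak f-\alpha\mathfrak t$ and $y^W\mathfrak q=\beta\mathfrak t-\gamma\mathfrak f$. Evaluating $\eta^W$ on $\mathfrak p$ and $\mathfrak q$ gives
$$\eta^W_{ij}\mathfrak k=y^W_j\mathfrak k-y^W_i\mathfrak k\quad\text{for }\mathfrak k\in P.\tag{4.2}$$

**4.2 Lemma.** *Let $\Gamma$ be an adapted connection with form $\eta$. The sections $\mathfrak k-y^W\mathfrak k$, $\mathfrak k\in P$, are all $\Gamma$-parallel if and only if $\eta=\eta^W$.*

To verify this, write $y=y^W\mathfrak k$ and consider
$$D_{ij}=\Gamma_{ij}(\mathfrak k-y_j)-(\mathfrak k-y_i)\in U_{ij}.$$
For $x\in f_j$ we have $\Gamma_{ji}x=x-\eta_{ij}x\in f_j$. Using (4.2),
$$(D_{ij},x)=(y_i,x)-(\mathfrak k,\eta_{ij}x)=\big(\mathfrak k,(\eta^W_{ij}-\eta_{ij})x\big).$$
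Since $P$ is paired non-degenerately with $f_j$, the vanishing of all $D_{ij}$ forces $\eta_{ij}=\eta_{ij}^W$ on $f_j$. By symmetry this also holds on $f_i$, so $\eta=\eta^W$.

Conversely, let $\eta=\eta^W$. Then $D_{ij}\perp f_j$, and $D_{ij}=-\Gamma_{ij}D_{ji}\perp f_i$. Hence $D_{ij}\in\kappa_{ij}$. The vectors $\mathfrak k-y_i$ and $\mathfrak k-y_i+D_{ij}$ both have squared length $(\mathfrak k,\mathfrak k)-2W(\mathfrak k,\mathfrak k)$, so $(\mathfrak k,D_{ij})=0$. Thus $D_{ij}=0$ whenever $\mathfrak k\not\perp\kappa_{ij}$. Such vectors span $P$ and $D_{ij}$ is linear in $\mathfrak k$, which proves the lemma.

Now let the net satisfy the relation $W$, where $W=0$ is allowed. Call $W$ *admissible* if $a^W$ omits the value $1$ and the form $(\cdot,\cdot)-2W$ on $P$ is not zero. For any $W$, the multiple $tW$ is admissible for all but countably many $t$.

For admissible $W$, write the flat connection of $\eta^W$ as $T_i^{-1}T_j$ and put $\tilde f=Tf$. By Lemma 4.2 the vectors $\tilde{\mathfrak k}=T(\mathfrak k-y^W\mathfrak k)$ are constant. For $x\in f_i$ they satisfy
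$$(\tilde{\mathfrak k},T_ix)=(\mathfrak k,x),\qquad(\tilde{\mathfrak k},\tilde{\mathfrak k}')=(\mathfrak k,\mathfrak k')-2W(\mathfrak k,\mathfrak k').\tag{4.3}$$
So they form a plane $\tilde P$ that is paired non-degenerately with every $\tilde f_i$ and is not totally null. Any non-null $\tilde{\mathfrak p}\in\tilde P$, with a non-zero $\tilde{\mathfrak q}\in\tilde P$ orthogonal to it, gives a space form projection of $\tilde f$. By construction $T_iN_i=\tilde N_i$.

We call these Lawson deformations the *Lawson transforms* belonging to $W$. In the non-tubular case $\eta^W$ is a multiple of (3.6), its connection is the "middle connection" of [6], and we recover [6, Def 4.1].

**4.3 Thm.** *For a regular principal net in a Riemannian or Lorentzian space form, the following are equivalent:*

*(a) the net is linear Weingarten, tubular or not;*

*(b) it has a non-trivial Lawson deformation;*

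*(c) it has a one-parameter family of Lawson deformations with pairwise non-congruent Legendre lifts, defined for all but countably many parameter values.*

*Every Lawson deformation is a Lawson transform belonging to an admissible relation $W$ of the net.*

We begin with the last claim. Take a Lawson deformation, with space form plane $\tilde P$. By Thm 3.5 we may assume that $\Gamma_{ij}=T_i^{-1}T_j$ is adapted, with closed form $\eta$. For $\tilde{\mathfrak k}\in\tilde P$, the section $T^{-1}\tilde{\mathfrak k}$ is parallel and lies in $f\oplus P$. Let $B_i\tilde{\mathfrak k}$ be its $P$-component at $i$.

Since $\Gamma_{ij}-1$ takes values in $U_{ij}$,
$$(B_i-B_j)\tilde{\mathfrak k}\in U_{ij}\cap P=0.$$
So $B:\tilde P\to P$ does not depend on $i$. It is bijective, because $\tilde P\cap\tilde f_i=0$. Hence there are linear maps $y_i:P\to f_i$ with
$$T_i^{-1}B^{-1}\mathfrak k=\mathfrak k-y_i\mathfrak k.$$
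Taking inner products shows that the symmetric part of the bilinear form $(y_i\mathfrak k,\mathfrak k')$ is
$$W(\mathfrak k,\mathfrak k'):=\tfrac12\big\{(\mathfrak k,\mathfrak k')-(B^{-1}\mathfrak k,B^{-1}\mathfrak k')\big\},$$
which is independent of $i$.

The skew part can be removed. Replacing $T_i$ by $T_i(1+\tau_i)$, with $\tau_i=c_i\,\mathfrak f_i\wedge\mathfrak t_i$, keeps $\Gamma$ adapted and $B$ unchanged. It adds $\tau_i|_P$ to $y_i$, and $(\tau_i\mathfrak q,\mathfrak p)=c_i$ is arbitrary. We may therefore assume that $y=y^W$.

Lemma 4.2 now gives $\eta=\eta^W$. This form is closed, so the net satisfies the relation $W$. The label omits $1$ and $\tilde P$ is not totally null, so $W$ is admissible. The deformation is thus a Lawson transform belonging to $W$.

If $W=0$, then $T$ is constant and the deformation is trivial. Hence (b) implies (a). Clearly (c) implies (b).

To deduce (c) from (a), we need a relation $W$ of the net with $a^W\not\equiv0$. Suppose that the given relation has $a^W\equiv0$. By (4.1), every principal curvature is then a root of $Q$. As no face is umbilical, $Q$ has two distinct real roots $k^\pm$, and they alternate around every face. The section $\mu=\mathfrak t+k^+\mathfrak f$ has two vanishing opposite edges on each face, so $A(\mu,\mu)\equiv0$. This is a second relation. Its polynomial is $(k-k^+)^2$, so its label is not identically zero.

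With such a $W$, the Lawson transforms belonging to the admissible multiples $tW$ have distinct labels $ta^W$. By Thm 3.5 their lifts are pairwise non-congruent. This completes the proof of Thm 4.3.

By (4.1), proper relations correspond to proper deformations. Comparing with Thm 2.4, we see that the whole structure assumed in the converse half of [6, Thm 2.8], or its tubular counterpart, follows from a single deformation:

**4.4 Cor.** *A regular principal net has a proper Lawson deformation if and only if its Legendre lift is an $\Omega$-net of type (i) or (ii) in Thm 2.4.*

Two further properties follow from (4.3). Its first formula shows that a Lawson deformation changes all principal curvatures by one fractional linear transformation. Next, a Lawson deformation of a regular net is again regular, and it has the original net as a Lawson deformation. By the second formula, the relation of this inverse deformation is $-W$, with $\tilde P$ identified with $P$ through $B$. So the Lawson transforms belonging to a tubular relation are again tubular.

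**4.5 Example.** For the nets of Example 2.5 we have $(\mathfrak p,\mathfrak p)=-1$ and $(\mathfrak q,\mathfrak q)=0$. The relation $(\alpha,\beta,\gamma)=(t,0,0)$ has label $-\frac t2|dn|^2$. By (4.3), the image of $\mathfrak q$ stays null and orthogonal to the image of $\mathfrak p$, whose squared length becomes $-1-2t$. For admissible $t\ne0$ we obtain non-trivial Lawson transforms with $A(\tilde{\mathfrak t},\tilde{\mathfrak t})\equiv0$. They lie in Euclidean space if $t>-\frac12$, and in Minkowski space if $t<-\frac12$.

**4.6 Example.** In Example 3.7, let $P$ be the third coordinate plane, with an orthonormal basis $\mathfrak q,\mathfrak p$. The third coordinates of $w$ and $gw$ are independent over $\mathbb R$. Also $L_2\cap P=0$, since no non-zero real quadratic polynomial vanishes at both $e^{i\varphi_1}$ and $e^{i\varphi_2}$. So $f$ projects to a regular principal net in $S^3$.

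Let $\ell^+$ be the third complex coordinate and $\ell^-$ its conjugate. The dual sections are constant multiples of $\mathfrak f\pm i\mathfrak t$. The face with lower left vertex $0$ has curvature spheres spanned by $gw$, $g(g+c)w$, $ghw$ and $(g+c)w$. For these vectors the quotient on the left of (3.8) equals $|1+ce^{i\varphi_3}|^{-2}$, for both $\ell^+$ and $\ell^-$. By (3.9), Lemma 2.3 and homogeneity,
$$A(\mathfrak f,\mathfrak f)+A(\mathfrak t,\mathfrak t)\equiv0.$$
This is the relation $K=-1$ of an intrinsically flat net in $S^3$.

The relations of any principal net form a space of dimension at most $2$. Indeed, by Lemma 2.3, $A(\mathfrak f,\mathfrak f)=A(\mathfrak f,\mathfrak t)=0$ would force $\{k_1,k_3\}=\{k_2,k_4\}$, which is excluded. Here the solutions of (3.4) form a space of dimension $3$. So this linear Weingarten net has Lie deformations that do not come from Lawson transforms, and the condition on normal lines cannot be dropped from the last claim of Thm 4.3.
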